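# The Hilbert series of circle invariants by one change of variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cowie, Herbig, Herden and Seaton expressed the Hilbert series of the invariants of a representation of $\mathbb C^\times$ as the limit of an explicit sum over perturbed weights. We give a short, self-contained proof. In a suitable local coordinate the poles of the Molien–Weyl integrand lie at the negative weights themselves. Their sum is then a sum of integrals over fixed circles, and the limit is immediate. The same coordinate gives one formula for all Laurent coefficients at $t=1$.

## 1. The theorem and its earlier proofs

Let $\mathbb C^\times$ act on $\mathbb C^n$ with integer weights $a=(a_1,\dots,a_n)$, where
$$a_1,\dots,a_k<0<a_{k+1},\dots,a_n,\qquad 0<k<n.$$
The weights may repeat and may have a common divisor. The invariant monomials form a basis of the invariant ring, so its Hilbert series is
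$$\operatorname{Hilb}_a(t)=\sum_{p\in\mathbb Z_{\ge0}^n,\ a\cdot p=0}t^{p_1+\dots+p_n}.$$

Fix $t\in\mathbb C$ with $0<|t|<1$, choose any logarithm $L$ of $t$, and write $t^x=e^{Lx}$. For $c\in\mathbb C^n$ near $a$, with $c_1,\dots,c_k$ distinct, put
$$H(c)=\sum_{i=1}^k\ \sum_{\zeta^{-a_i}=1}\frac{1}{-c_i\prod_{j\ne i}\bigl(1-\zeta^{a_j}t^{(c_i-c_j)/c_i}\bigr)}.\tag{1}$$

**Theorem 1.** *The function $H$ extends holomorphically to a neighbourhood of $a$ in $\mathbb C^n$, and its value at $a$ is $\operatorname{Hilb}_a(t)$. In particular,*
$$\operatorname{Hilb}_a(t)=\lim_{c\to a}H(c).$$

The limit formula, for real $c$, is the main theorem of Cowie, Herbig, Herden and Seaton [1, Theorem 3.3]. If the negative weights are distinct, one can set $c=a$, and the formula is a routine residue calculation. The difficulty is that individual terms of (1) diverge when negative weights coincide.

### Earlier proofs

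I know of two proofs.

1. The proof in [1] follows Herbig and Seaton [2, §3.3], who treated weight vectors of the form $(a,-a)$. It separates the poles by introducing new grading variables. It then puts the residues over a common denominator, shows that the numerator is alternating, and divides by a Vandermonde determinant. Finally it reaches (1) by a chain of reparametrizations involving a second family of auxiliary variables.

2. Barringer, Herbig, Herden, Khalid, Seaton and Walker [3, §3.1] first compute the $\mathbb N^n$-graded Hilbert series, for which the poles are generically simple. To pass to repeated weights in one grading variable, they invoke the analytic continuation argument of Herbig, Herden and Seaton [4, §3.3].

Both proofs begin by deforming the grading. The resulting residues are not the terms of (1). Since the terms diverge, a further argument is needed to get from one expression to the other (see Remark 1).

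### What is new

We substitute $z=\zeta t^{-1/w}$ near each pole of the Molien–Weyl integrand and then deform the weights themselves. Each term of (1) is exactly a residue at $w=c_i$. The proof needs no multigraded series, alternating numerator or conversion between limits, and it treats distinct and repeated weights together. It uses only the geometric series and elementary facts about contour integrals, and it lets all $n$ weights vary at once in the complex domain.

Section 2 is the whole proof. Section 3 is an application, not needed for Theorem 1. It derives a formula for every Laurent coefficient at $t=1$, and recovers the four coefficients and the $a$-invariant computed in [1].

The ingredients are classical. Evaluating the Molien–Weyl integral by residues is standard [5, §4.6]. Exponential coordinates attached to roots of unity go back to Sylvester's waves [6]. Enclosing colliding poles in a fixed contour is the idea behind Hermite's interpolation formula [7]. The contribution here is the coordinate that makes this idea apply directly to (1).

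## 2. Proof of Theorem 1

Let $B=\{a_1,\dots,a_k\}$ be the set of distinct negative weights. For a root of unity $\zeta$, define
$$F_\zeta(w,c)=\frac{L}{w^2\prod_{j=1}^n f_j(w,c)},\qquad f_j(w,c)=1-\zeta^{a_j}t^{1-c_j/w}.$$

**Step 1: change the variable.** Expanding geometric series on $|z|=1$ gives the Molien–Weyl formula
$$\operatorname{Hilb}_a(t)=\frac1{2\pi\mathrm i}\oint_{|z|=1}\frac{dz}{z\prod_j(1-tz^{a_j})}.$$
The integrand is regular at $0$ because some weight is negative. Its poles in the unit disc are the points $\zeta t^{-1/b}$ with $b\in B$ and $\zeta^b=1$. These points are distinct, since the modulus determines $b$.

Near such a pole put $z=\zeta t^{-1/w}$, with $w$ near $b$. Then $dz/z=L\,dw/w^2$, so this is a local change of coordinate, and it turns the differential form above into $F_\zeta(w,a)\,dw$. Residues do not depend on the coordinate, so
$$\operatorname{Hilb}_a(t)=\sum_{b\in B}\ \sum_{\zeta^b=1}\ \operatorname*{Res}_{w=b}F_\zeta(w,a).\tag{2}$$

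**Step 2: move the weights.** Fix a pair $(b,\zeta)$ in (2). By continuity there is $\varepsilon\in(0,1)$ such that the following hold whenever $|w-b|\le\varepsilon$ and $\max_j|c_j-a_j|<\varepsilon$.

- If $a_j\ne b$, then $f_j(w,c)\neq0$. Indeed, $f_j(b,a)\ne0$ because $|t|^{1-a_j/b}\ne1$.
- If $a_j=b$, then $|L(1-c_j/w)|<2\pi$. Hence $f_j(w,c)=1-e^{L(1-c_j/w)}$ vanishes only at $w=c_j$, where its $w$-derivative is $-L/c_j$.

Thus the poles of $F_\zeta(\cdot,c)$ in the closed disc are the interior points $c_i$ with $a_i=b$. Therefore
$$I_{b,\zeta}(c)=\frac1{2\pi\mathrm i}\oint_{|w-b|=\varepsilon}F_\zeta(w,c)\,dw$$
is holomorphic in $c$ near $a$, and $\sum_{b,\zeta}I_{b,\zeta}(a)=\operatorname{Hilb}_a(t)$ by (2).

If $c_1,\dots,c_k$ are distinct, these poles are simple, with
$$\operatorname*{Res}_{w=c_i}F_\zeta(w,c)=\frac{L}{c_i^2\,(-L/c_i)\prod_{j\ne i}f_j(c_i,c)}=\frac1{-c_i\prod_{j\ne i}\bigl(1-\zeta^{a_j}t^{(c_i-c_j)/c_i}\bigr)}.$$
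These are the terms of (1), each occurring once. So $\sum_{b,\zeta}I_{b,\zeta}$ is the required extension of $H$. $\qquad\blacksquare$

**Remark 1.** The exact form of the perturbation matters. Replacing the prefactor $-c_i$ in (1) by its limit $-a_i$ multiplies $F_\zeta$ by $w/b$. For $a=(-1,-1,1)$, the substitution $x=-1/w$ shows that the limit would then be
$$\operatorname*{Res}_{x=1}\frac{L}{x(1-t^{1-x})^2(1-t^{1+x})}=\frac1{(1-t^2)^2}-\frac1{L(1-t^2)},$$
whereas $\operatorname{Hilb}_a(t)=(1-t^2)^{-2}$. In particular, for invariants, the prefactor $|a_i|$ in the univariate formula of [3, §3.1] should be read as $-c_i$.

**Remark 2.** Step 2 uses only $|t|\ne1$. Each residue in (2) is a rational function of $L$ and $e^{L/b}$, hence meromorphic in $L\in\mathbb C$. By the identity theorem, (2) and Theorem 1 therefore also hold for $|t|>1$, with $\operatorname{Hilb}_a$ read as a rational function.

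## 3. All Laurent coefficients

Put $v=1-t$, and index the Laurent coefficients by
$$\operatorname{Hilb}_a(t)=\sum_m\gamma_m\,v^{m-(n-1)}.$$
In [1, §6], the coefficients $\gamma_0,\dots,\gamma_3$ are found by expanding (1), removing the singularities again, and exchanging the expansion with the limit. We can instead expand (2), which contains no limit.

### 3.1 The general formula

Write $y_j=1-a_j/w$. For $J\subseteq\{1,\dots,n\}$ and a polynomial $\varphi$ in $1/w$, define
$$\langle\varphi\rangle_J=-\sum_{b\in B}\operatorname*{Res}_{w=b}\frac{\varphi}{w^2\prod_{j\in J}y_j}.$$
This is zero unless $J$ contains an index $\le k$. If it does, the bracket is given by the partial Laurent–Schur polynomials of [1, Definition 5.1], which we now recall.

Form the determinant whose columns are indexed by $j\in J$ in increasing order. Its first row has entries $c_j^u$ for $j\le k$ and $0$ for $j>k$. Its other rows are $(c_j^{|J|-2}),\dots,(c_j^0)$. It is alternating in each of the two groups of variables, $j\le k$ and $j>k$. Dividing by the Vandermonde product $\prod_{p<q}(c_p-c_q)$ of each group gives a Laurent polynomial $S_u(c_J)$.

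For distinct $c_j$ near $a_j$, expansion along the first row gives
$$\frac{S_u(c_J)}{\prod_{p,q\in J,\ p\le k<q}(c_p-c_q)}=\sum_{i\in J,\ i\le k}\frac{c_i^u}{\prod_{j\in J\setminus\{i\}}(c_i-c_j)}=\sum_{b\in B}\frac1{2\pi\mathrm i}\oint_{|w-b|=1/2}\frac{w^u\,dw}{\prod_{j\in J}(w-c_j)}.$$
The two outer expressions are continuous at $c=a$. Hence
$$\langle w^{-r}\rangle_J=\frac{-S_{|J|-2-r}(a_J)}{\prod_{p,q\in J,\ p\le k<q}(a_p-a_q)}.\tag{3}$$

Let $Z$ be the finite set of roots of unity occurring in (2). For $\zeta\in Z$, put $J(\zeta)=\{j:\zeta^{a_j}=1\}$ and
$$Q_\zeta(v,w)=\frac{-\log(1-v)}{v}\prod_{j\in J(\zeta)}\frac{vy_j}{1-(1-v)^{y_j}}\prod_{j\notin J(\zeta)}\frac1{1-\zeta^{a_j}(1-v)^{y_j}}.\tag{4}$$
The binomial series gives
$$\frac{1-(1-v)^y}{vy}=1+\sum_{r\ge1}\frac{(1-y)(2-y)\cdots(r-y)}{(r+1)!}\,v^r.\tag{5}$$
So $Q_\zeta$ is holomorphic near $(0,b)$ for each $b\in B$, and its Taylor coefficients $Q_{\zeta,r}=[v^r]Q_\zeta$ are polynomials in $1/w$. Set $Q_{\zeta,r}=0$ for $r<0$.

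**Theorem 2.** *For every $m$,*
$$\gamma_m=\sum_{\zeta\in Z}\bigl\langle Q_{\zeta,\;m-n+|J(\zeta)|}\bigr\rangle_{J(\zeta)}.$$

*Proof.* For small $v>0$, take $L=\log(1-v)$. By the definitions,
$$F_\zeta(w,a)=-v^{1-|J(\zeta)|}\,\frac{Q_\zeta(v,w)}{w^2\prod_{j\in J(\zeta)}y_j}.$$
The residue of the last fraction at $b\in B$ is a fixed finite linear combination of $w$-derivatives of $Q_\zeta$ at $(v,b)$. It can therefore be expanded in $v$ term by term. It is zero if $\zeta^b\ne1$, because then no $y_j$ with $j\in J(\zeta)$ vanishes at $b$. Substitute in (2) and take the coefficient of $v^{m-n+1}$. $\qquad\blacksquare$

### 3.2 The first four coefficients

Assume now, as in [1, §6], that $\gcd(a_1,\dots,a_n)=1$, and put $g_j=\gcd\{a_i:i\ne j\}$. Let $Z_K$ be the set of $\zeta\in Z$ for which $J(\zeta)$ has complement $K$. Only sets with $|K|\le m$ contribute to $\gamma_m$, and $Z_\emptyset=\{1\}$.

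Inverting (5) gives
$$\frac{vy}{1-(1-v)^y}=1+\frac{y-1}2v+\frac{y^2-1}{12}v^2+\frac{y^2-1}{24}v^3+O(v^4).\tag{6}$$
Let $e_r$ be the elementary symmetric polynomials in $\beta_j=a_j/w$, $j\in J$. Since $\sum\beta_j^2=e_1^2-2e_2$ and $\sum_{j\ne l}\beta_j^2\beta_l=e_1e_2-3e_3$, the product over $J$ in (4) is
$$1-\frac{e_1}2v+\frac{e_1^2+e_2-2e_1}{12}v^2+\frac{e_1^2+2e_2-2e_1-e_1e_2}{24}v^3+O(v^4).$$
Multiplying by $-\log(1-v)/v$ gives $1+P_1v+P_2v^2+P_3v^3+O(v^4)$, where
$$P_1=\frac{1-e_1}2,\qquad P_2=\frac{4-5e_1+e_1^2+e_2}{12},\qquad P_3=\frac{6-8e_1+2e_1^2+3e_2-e_1e_2}{24}.$$

For $\zeta\in Z_K$, the remaining product in (4) is
$$\rho_\zeta\Bigl(1-v\sum_{j\in K}\frac{\zeta^{a_j}y_j}{1-\zeta^{a_j}}\Bigr)+O(v^2),\qquad \rho_\zeta=\prod_{j\in K}\frac1{1-\zeta^{a_j}}.$$
For $K=\{j\}$ we need one more order. We may assume that a negative weight remains after deleting $a_j$, since otherwise the bracket vanishes. As $\gcd(a_j,g_j)=1$, the number $\zeta^{a_j}$ runs once through the nontrivial $g_j$-th roots of unity. By (6), the sum of the remaining factor over $Z_{\{j\}}$ is
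$$\frac{g_j}{1-(1-v)^{g_jy_j}}-\frac1{1-(1-v)^{y_j}}=\frac{g_j-1}2+(g_j^2-1)\,y_j\Bigl(\frac v{12}+\frac{v^2}{24}\Bigr)+O(v^3).$$

Write $\langle\cdot\rangle^K$ for the bracket whose set $J$ is the complement of $K$, with the $P_r$ formed from the same $J$. Theorem 2 now reads
$$\begin{aligned}
\gamma_0&=\langle1\rangle^\emptyset,\\
\gamma_1&=\langle P_1\rangle^\emptyset+\sum_j\frac{g_j-1}2\langle1\rangle^{\{j\}},\\
\gamma_2&=\langle P_2\rangle^\emptyset+\sum_j\Bigl\langle\frac{g_j-1}2P_1+\frac{g_j^2-1}{12}y_j\Bigr\rangle^{\{j\}}+\sum_{|K|=2}\sum_{\zeta\in Z_K}\rho_\zeta\langle1\rangle^K,\\
\gamma_3&=\langle P_3\rangle^\emptyset+\sum_j\Bigl\langle\frac{g_j-1}2P_2+\frac{g_j^2-1}{24}y_j(1+2P_1)\Bigr\rangle^{\{j\}}\\
&\quad+\sum_{|K|=2}\sum_{\zeta\in Z_K}\rho_\zeta\Bigl\langle P_1-\sum_{j\in K}\frac{\zeta^{a_j}y_j}{1-\zeta^{a_j}}\Bigr\rangle^K+\sum_{|K|=3}\sum_{\zeta\in Z_K}\rho_\zeta\langle1\rangle^K.
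\end{aligned}$$

Substituting (3) gives the Schur polynomial formulas of [1, Theorems 6.2–6.5], with one correction. The last sum in the first formula of Theorem 6.4 there needs a minus sign, as in the second formula of that theorem. For example, $a=(-3,1,1)$ gives $\gamma_2=\frac{17}{576}+\frac19=\frac9{64}$ and $\gamma_3=\frac7{432}+\frac8{27}=\frac5{16}$. Both agree with direct expansion of $\operatorname{Hilb}_a(t)=(1+2t^4)/(1-t^4)^2$.

### 3.3 Positivity of $\gamma_0$ and the $a$-invariant

For $j\in J$ we have $\langle y_j\rangle_J=\langle1\rangle_{J\setminus\{j\}}$. If $p,q\in J$ and $p\le k<q$, the identity $a_qy_p-a_py_q=a_q-a_p$ therefore gives
$$\langle1\rangle_J=\frac{a_q\langle1\rangle_{J\setminus\{p\}}+|a_p|\,\langle1\rangle_{J\setminus\{q\}}}{a_q+|a_p|},$$
a form of the familiar B-spline recurrence.

For a single negative weight, $\langle1\rangle_{\{p\}}=1/|a_p|$. Every other set of weights of one sign gives $0$. This is clear for positive weights. For two or more negative weights, we are summing all residues of a rational function that is $O(w^{-2})$ at infinity. By induction, $\langle1\rangle_J>0$ whenever both signs occur in $J$. Thus $\gamma_0>0$, and the order of the pole at $t=1$, which equals the Krull dimension [5, §1.4], is $n-1$.

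Finally, suppose the invariant ring is Gorenstein. Let $\alpha$ be its $a$-invariant, that is, the degree of the rational function $\operatorname{Hilb}_a$. Stanley's functional equation for Gorenstein graded algebras [8, §4] states that
$$\operatorname{Hilb}_a(1/t)=(-1)^{n-1}t^{-\alpha}\operatorname{Hilb}_a(t).$$
Comparing the first two Laurent coefficients gives $\alpha=1-n-2\gamma_1/\gamma_0$. Our formula for $\gamma_1$ can be written $2\gamma_1=\langle1-n+\sum_jg_jy_j\rangle^\emptyset$. By (3),
$$\alpha=\frac{S_{n-3}(a)}{S_{n-2}(a)}\sum_{j=1}^ng_ja_j-\sum_{j=1}^ng_j.$$
This is a shorter form of [1, equation (7.1)], in which the polynomials of the vectors with one weight deleted should carry the index $n-3$.
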